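\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ft}{\mathbb{F}_2}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ta}{\mathbf{a}}
\newcommand{\tb}{\mathbf{b}}
\newcommand{\tc}{\mathbf{c}}
\newcommand{\td}{\mathbf{d}}
\newcommand{\tz}{\mathbf{o}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}
\title{A doubling rule for the number wall of the Thue--Morse sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

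\begin{abstract}
Nesharim, Shapira and Soffer Aranov found a substitution on $15$ tiles which
generates the number wall of the Thue--Morse sequence over $\ft$, and used it
to show that the escape of mass of the corresponding Laurent series is $2/3$.
We give a short proof of both results, which needs neither the frame relations
nor a computer. The wall lifts to an array over $\ft[\ep]/(\ep^2)$ which is
fixed by a single polynomial subdivision rule. One application of this rule
gives the substitution, and two applications give the coding.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the array formed by the Hankel determinants of the
Thue--Morse sequence modulo $2$. Nesharim, Shapira and Soffer Aranov \cite{NSS}
described it by an explicit substitution and coding, and deduced that a
conjecture on continued fractions of quadratic Laurent series is false. The two
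theorems below are theirs, and our contribution is the proofs. We first recall
the Diophantine statement and then the theorem on tilings which implies it.

\subsection{Partial escape of mass}
Let $\theta\in\ft((t^{-1}))$ be irrational, and let $d_1,d_2,\dots$ be the
degrees of the partial quotients of its fractional part. For $d>0$ and $k\ge1$
put
\[
e_\theta(d,k):=\frac{\sum_{r=1}^k\max\{d_r-d,0\}}{\sum_{r=1}^k d_r}\,.
\]
When $\theta$ is quadratic, the shifts $t^j\theta$ have partial quotients of
arbitrarily large degree, by a theorem of de Mathan and Teuli\'e \cite{dMT}.
Kemarsky, Paulin and Shapira \cite{KPS,PS} studied the share of the total degree
which is taken by the large partial quotients, and \cite[Conjecture 6]{KPS}
predicts that it tends to $1$.

Define the Thue--Morse sequence $v=(v_n)_{n\ge0}$ over $\ft$ by
\[
v_0=0,\qquad v_{2n}=v_n,\qquad v_{2n+1}=v_n+1 .
\]
The quadratic series $\alpha:=\sum_{n\ge0}v_nt^{-n-1}$ is a counterexample.

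\begin{theorem}[{\cite[Theorem 1.2]{NSS}}]\label{thm:mass}
\[
\lim_{d\to\infty}\liminf_{j\to\infty}\lim_{k\to\infty}e_{t^j\alpha}(d,k)=\frac23\,.
\]
\end{theorem}

\subsection{Hankel determinants and the number wall}
Rows and columns of all arrays are numbered from $0$, and position $(x,y)$ is in
row $x$ and column $y$. For a sequence $f=(f_n)_{n\ge0}$ over a commutative ring
and $y\ge0$, write
\[
H_k^y(f):=\det(f_{y+i+j})_{0\le i,j<k},
\]
with $H_0^y(f)=1$ and $H_k^y(f)=0$ for $k<0$. The \emph{diagonally-aligned
number wall} of $v$ is
\[
F(x,y):=\begin{cases}H^y_{(x-y+1)/2}(v)&x-y\text{ odd},\\
0&x-y\text{ even},\end{cases}\qquad x,y\ge0 .
\]
In the notation of \cite{NSS}, $F(x,y)=\mathfrak F_{x+1,y+1}(\alpha)$.

Allouche, Peyri\`ere, Wen and Wen \cite{APWW} proved that these determinants form
an automatic double sequence, by means of sixteen recurrences which link it with
three auxiliary arrays. Their non-vanishing theorem for the unshifted
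determinants was later given shorter proofs in \cite{BH,Han15}. The explicit
description of the whole wall appeared in \cite{NSS}. It is proved there by
showing that the candidate tiling satisfies the frame relations, which
characterise number walls by a theorem of Lunnon \cite{Lun}. This takes an
analysis of the boundaries of the substituted tiles, together with computer
checks of $64$ local patterns and of a $130\times130$ part of the wall. For
related work in odd characteristic see \cite{ALN,RS}.

\subsection{The main theorem}
We recall from \cite{NSS} the objects which appear in the statement.

\subsubsection{The tiles}
Let
\[
\Sigma:=\{\ta_i,\tb_i,\tc_i: i\in\bZ/4\bZ\}\cup\{\td_\ta,\td_\tb,\tz\}.
\]
Two commuting permutations act on $\Sigma$. The first, $\rho$, adds $1$ to the
index $i$ and fixes $\td_\ta,\td_\tb,\tz$. The second, $\iota$, exchanges $\ta_i$
with $\tb_i$ and $\td_\ta$ with $\td_\tb$, and fixes the other tiles. (The group
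in \cite{NSS} also contains a reflection. It does not enlarge the orbits and is
not needed here.)

\subsubsection{The substitution}
The substitution $\sigma$ is given on one tile from each orbit by
\begin{align*}
\sigma(\ta_0)&=\mat{\ta_0&\tc_0\\ \td_\ta&\tb_0},&
\sigma(\tc_0)&=\mat{\tz&\tz\\ \tc_0&\tz},\\
\sigma(\td_\ta)&=\mat{\tb_1&\ta_2\\ \ta_0&\tb_3},&
\sigma(\tz)&=\mat{\tz&\tz\\ \tz&\tz}.
\end{align*}
It is extended to $\Sigma$ by requiring that if
$\sigma(s)=\smat{s_1&s_2\\ s_3&s_4}$, then
\begin{equation}\label{eq:sigma}
\sigma(\iota s)=\mat{\iota s_1&\iota s_2\\ \iota s_3&\iota s_4},\qquad
\sigma(\rho s)=\mat{\iota\rho s_3&\iota\rho s_1\\ \iota\rho s_4&\iota\rho s_2}.
\end{equation}
This is consistent, as the first operation fixes $\sigma(\tc_0)$, the second
fixes $\sigma(\td_\ta)$, and both fix $\sigma(\tz)$. Each $\sigma^l(\ta_0)$ is the
top left quarter of $\sigma^{l+1}(\ta_0)$. Their union is a tiling
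$T:=\sigma^\infty(\ta_0)$ of the quadrant, and $\sigma(T)=T$.

\subsubsection{The coding}
Let $M^\circ$ denote the clockwise quarter turn of a square matrix $M$. If the
indices run from $0$ to $n$, then $M^\circ(x,y)=M(n-y,x)$. The $5\times5$
matrices $\kappa(s)$ over $\ft$ are determined by $\kappa(\rho s)=\kappa(s)^\circ$
and
\begin{align*}
\kappa(\ta_0)&=\smat{0&1&0&0&0\\0&0&1&0&0\\0&1&0&1&0\\1&0&1&0&1\\0&1&0&0&0},&
\kappa(\td_\ta)&=\smat{0&1&0&0&0\\0&0&1&0&1\\0&1&0&1&0\\1&0&1&0&0\\0&0&0&1&0},&
\kappa(\tc_0)&=\smat{0&0&0&0&0\\0&0&0&0&0\\0&0&0&0&0\\1&0&0&0&0\\0&1&0&0&0},\\[3pt]
\kappa(\tb_0)&=\smat{0&1&0&0&0\\1&0&1&0&0\\0&0&0&1&0\\0&0&0&0&1\\0&0&0&1&0},&
\kappa(\td_\tb)&=\smat{0&0&0&1&0\\1&0&1&0&0\\0&1&0&1&0\\0&0&1&0&1\\0&1&0&0&0},&
\kappa(\tz)&=0 .
\end{align*}
Let $\kappa_1(s)$ be the top left $4\times4$ part of $\kappa(s)$.

\begin{theorem}[{\cite[Theorem 1.3]{NSS}}]\label{thm:main}
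We have $F=\kappa_1(\sigma^\infty(\ta_0))$. In fact, for all $i,j\ge0$ and
$0\le x,y\le4$,
\[
F(4i+x,4j+y)=\kappa\bigl(T(i,j)\bigr)(x,y).
\]
\end{theorem}

The second assertion includes the fact, checked by computer in \cite{NSS}, that
the $5\times5$ codings of neighbouring tiles agree on their common side.

\subsection{Structure of the paper}
In Section~\ref{sec:doubling} we lift $F$ to an array $V$ over a ring with four
elements and prove that $V$ is fixed by a subdivision rule. The idea of
separating even and odd indices, and of carrying along the period-doubling
sequence and bordered determinants, comes from \cite{APWW}, and our rule should be
regarded as a compressed form of the recurrences found there. The new point is
that over this ring one array suffices, and the rule is the same at every
position. Its symmetries are then exactly those in \eqref{eq:sigma}. In
Section~\ref{sec:tiling} this reduces Theorem~\ref{thm:main} to evaluating the
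rule on three $2\times2$ matrices. These two sections use only elementary
properties of determinants. Theorem~\ref{thm:mass} is deduced in
Section~\ref{sec:mass}.

\section{The doubling relations}\label{sec:doubling}
We work over
\[
R:=\ft[\ep]/(\ep^2)=\{0,\ep,1,u\},\qquad u:=1+\ep,
\]
in which $u^2=1$ and $u\ep=\ep$. Squaring is the homomorphism $R\to\ft$ which
sends $\ep$ to $0$. Let $\chi:R\to\ft$ be the coefficient of $\ep$, so that
$\chi(0)=\chi(1)=0$ and $\chi(\ep)=\chi(u)=1$.

\subsection{Two lemmas on determinants}
For a sequence $f$ over $R$ put $(\Delta f)_n:=f_n+f_{n+1}$, so that
$(\Delta^2f)_n=f_n+f_{n+2}$. For $\lambda\in R$, the sequence $f+\lambda$ has
terms $f_n+\lambda$. Writing $\mathbf 1$ for a column of $1$'s, set
\[
B_k^y(f):=\det\mat{\ep&\mathbf 1^{\mathsf T}\\ \mathbf 1&(f_{y+i+j})_{0\le i,j<k}},
\]
with $B_0^y(f)=\ep$ and $B_k^y(f)=0$ for $k<0$.

\begin{lemma}\label{lem:border}
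For all $k\in\bZ$, $y\ge0$ and $\lambda\in R$,
\begin{align*}
H_k^y(f+\lambda)&=H_k^y(f)+\lambda H_{k-1}^y(\Delta^2f),\\
B_k^y(f)&=\ep H_k^y(f)+H_{k-1}^y(\Delta^2f).
\end{align*}
Consequently $B_k^y(f+1)=uB_k^y(f)$.
\end{lemma}
\begin{proof}
For $k\le0$ the two formulas hold by convention. For $k\ge1$, add row $i-1$ to
row $i$ for $i=k-1,\dots,1$, and do the same with the columns. The part of the
Hankel matrix with $i,j\ge1$ becomes the matrix of $H_{k-1}^y(\Delta^2f)$. The
constant $\lambda$ survives only in position $(0,0)$, and the border $\mathbf 1$
becomes $(1,0,\dots,0)^{\mathsf T}$. Expanding the determinants gives both
formulas. The last assertion follows from them since $u\ep=\ep$.
\end{proof}

\begin{lemma}\label{lem:chess}
Suppose that $f_{2n}=0$ and $f_{2n+1}=g_n$ for all $n$. Then for all $k\in\bZ$
and $y\ge0$,
\[
H_k^{2y}(f)=\begin{cases}H_{k/2}^y(g)^2&k\text{ even},\\0&k\text{ odd},\end{cases}
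\qquad
H_k^{2y+1}(f)=H_{\lceil k/2\rceil}^y(g)\,H_{\lfloor k/2\rfloor}^{y+1}(g).
\]
\end{lemma}
\begin{proof}
Again we may assume $k\ge1$. List the even indices before the odd ones. In the
first matrix the two diagonal blocks vanish, and in the second the two
off-diagonal blocks vanish. The remaining blocks are Hankel matrices of $g$, as
in the statement. For odd $k$ the first matrix has a square zero block of size
$(k+1)/2$, so its determinant is $0$.
\end{proof}

\subsection{The lifted wall}
Let $p:=\Delta v$ be the period-doubling sequence and let $q:=\Delta p=\Delta^2v$.
The definition of $v$ gives
\begin{equation}\label{eq:pq}
p_{2n}=1,\qquad p_{2n+1}=p_n+1,\qquad q_{2n}=q_{2n+1}=p_n .
\end{equation}

\begin{definition}
The \emph{lifted wall} is the array $(V(x,y))_{x,y\ge0}$ over $R$ given by
\[
V(y+2k-1,y):=u^kB_k^y(v),\qquad V(y+2k,y):=u^kH_k^y(p+\ep)\qquad(k\in\bZ).
\]
\end{definition}

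Note that $V(x,y)=0$ for $y\ge x+2$. By Lemma~\ref{lem:border},
\begin{equation}\label{eq:read}
F(x,y)=\chi\bigl(u^{(x-y+1)/2}\,V(x,y)\bigr)\qquad\text{for $x-y$ odd},
\end{equation}
and
\begin{equation}\label{eq:squares}
V(y+2r,y)^2=H_r^y(p),\qquad V(y+2r+1,y)^2=H_r^y(q).
\end{equation}

\begin{definition}
A \emph{cell} of an array is a $2\times2$ block of adjacent entries. The
\emph{subdivision} of a cell over $R$ is
\begin{equation}\label{eq:S}
S\mat{a&b\\c&d}:=\mat{a^2&uab&b^2\\ ac&a^2d^2+ub^2c^2&bd\\ c^2&ucd&d^2}.
\end{equation}
For a larger array $M$, we form $S(M)$ by subdividing the cell with top left
corner $(x,y)$, for each $(x,y)$, and placing the result with its top left corner
at $(2x,2y)$. By \eqref{eq:S}, neighbouring blocks agree on their common side.
\end{definition}

\begin{proposition}\label{prop:doubling}
The lifted wall satisfies $S(V)=V$.
\end{proposition}
\begin{proof}
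Let $\smat{a&b\\c&d}$ be the cell of $V$ with top left corner $(x,y)$. We have to
prove the four relations
\begin{align}
V(2x,2y)&=a^2,&V(2x+1,2y+1)&=a^2d^2+ub^2c^2,\label{eq:even}\\
V(2x+1,2y)&=ac,&V(2x,2y+1)&=uab.\label{eq:odd}
\end{align}

\noindent\emph{Corners and centres} \eqref{eq:even}.
Put $k=x-y$ and $f=p+1$, so that $p+\ep=f+u$. For $\delta\in\{0,1\}$,
Lemma~\ref{lem:border} gives
\begin{equation}\label{eq:split}
V(2x+\delta,2y+\delta)
=u^kH_k^{2y+\delta}(f)+u^{k+1}H_{k-1}^{2y+\delta}(\Delta^2f).
\end{equation}
By \eqref{eq:pq}, Lemma~\ref{lem:chess} applies to $f$ with $g=p$, and to
$\Delta^2f$ with $g=q$. Hence the right hand side of \eqref{eq:split} is as
follows:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
&\delta=0&\delta=1\\ \hline
k=2r&H_r^y(p)&H_r^y(p)H_r^{y+1}(p)+uH_{r-1}^{y+1}(q)H_r^y(q)\\
k=2r+1&H_r^y(q)&H_r^y(q)H_r^{y+1}(q)+uH_r^{y+1}(p)H_{r+1}^y(p)
\end{array}
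\]
By \eqref{eq:squares}, each row reads $a^2$ and $a^2d^2+ub^2c^2$.

\medskip
\noindent\emph{Sides} \eqref{eq:odd}.
The two entries are $u^kB_k^n(v)$ with $(n,k)=(2y,x-y+1)$ and
$(n,k)=(2y+1,x-y)$, respectively. If $k<0$, then the entry vanishes and so does
$a$, respectively $b$. Let $k\ge0$, and view $B_k^n(v)$ as the Gram determinant
of a basis $z_*,z_0,\dots,z_{k-1}$ for the symmetric bilinear form
\[
\langle z_*,z_*\rangle=\ep,\qquad\langle z_*,z_i\rangle=1,\qquad
\langle z_i,z_j\rangle=v_{n+i+j}.
\]
Put $w_j=z_j+z_{j+1}+z_*$ and make the following change of basis, of determinant
$1$.
\begin{itemize}
\item If $n$ is even, keep $z_*,z_0,z_2,\dots$ and replace $z_1,z_3,\dots$ by
$w_0,w_2,\dots$.
\item If $n$ is odd, keep $z_*,z_{k-1},z_{k-3},\dots$ and replace
$z_{k-2},z_{k-4},\dots$ by $w_{k-2},w_{k-4},\dots$.
\end{itemize}
In both cases $n+i+j$ is even whenever $z_i$ and $w_j$ belong to the new basis.
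So, by \eqref{eq:pq}, the vectors of the new basis satisfy
\begin{align*}
\langle z_i,w_j\rangle&=p_{n+i+j}+1=0,&
\langle z_i,z_{i'}\rangle&=v_{\lfloor(n+i+i')/2\rfloor}+(n\bmod2),\\
\langle z_*,w_j\rangle&=\ep,&
\langle w_j,w_{j'}\rangle&=q_{n+j+j'}+\ep=p_{\lfloor(n+j+j')/2\rfloor}+\ep .
\end{align*}
Split the new Gram matrix into blocks according to the $z$'s and the $w$'s. Both
off-diagonal blocks are divisible by $\ep$. A term of the determinant which uses
one of them also uses the other, and so vanishes. The determinant is therefore
the product of the determinants of the diagonal blocks:
\begin{align*}
B_k^{2y}(v)&=B_{\lceil k/2\rceil}^y(v)\,H_{\lfloor k/2\rfloor}^y(p+\ep),\\
B_{2r+1}^{2y+1}(v)&=B_{r+1}^y(v+1)\,H_r^{y+1}(p+\ep),\\
B_{2r}^{2y+1}(v)&=B_r^{y+1}(v+1)\,H_r^y(p+\ep).
\end{align*}
In each line the two orders on the right add up to the order $k$ on the left.
Multiplied by $u^k$, the first line becomes
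\[
V(2x+1,2y)=V(y+k-1,y)\,V(y+k,y)=ac .
\]
In the other two lines, replacing $v+1$ by $v$ produces a factor $u$ by
Lemma~\ref{lem:border}, and both become $V(2x,2y+1)=uV(x,y)V(x,y+1)=uab$.
\end{proof}

\section{The tiling and the lifted wall}\label{sec:tiling}
In this section the tiles are identified with the cells of $V$.

\subsection{The symmetries of the subdivision}
For a square matrix $M$ over $R$ of size at least $2$, define
\[
(\iota M)(x,y):=u^{x+y}M(x,y),\qquad(\rho M)(x,y):=u^xM^\circ(x,y).
\]

\begin{lemma}\label{lem:sym}
We have $S(uM)=S(M)$, $S(\iota M)=\iota S(M)$ and $S(\rho M)=\iota\rho S(M)$.
\end{lemma}
\begin{proof}
Multiplying entries of $M$ by $u$ does not change their squares, so it affects
only the products of two neighbours in \eqref{eq:S}. These occupy the positions
with $x+y$ odd. They are unchanged under $M\mapsto uM$ and are multiplied by $u$
under $M\mapsto\iota M$. This proves the first two identities.

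A quarter turn exchanges the horizontal and vertical sides of a cell, and also
its two diagonals. Since $b^2c^2+ua^2d^2=u(a^2d^2+ub^2c^2)$, the matrix
$S(M^\circ)$ is obtained from $S(M)^\circ$ by multiplying by $u$ wherever $x$ or
$y$ is odd. Passing from $M^\circ$ to $\rho M$ gives one more factor $u$ in the
vertical products, that is, where $x$ is odd and $y$ is even. Thus
$S(\rho M)(x,y)=u^yS(M)^\circ(x,y)=(\iota\rho S(M))(x,y)$.
\end{proof}

\subsection{Recovering the substitution}
\begin{definition}\label{def:rep}
The relation ``the cell $M$ \emph{represents} the tile $s$'' is the smallest one
with the following properties.
\begin{enumerate}
\item\label{it:base} The cells
\[
M_\ta=\mat{1&\ep\\u&1},\qquad M_\tc=\mat{\ep&0\\1&\ep},\qquad
M_\td=\mat{u&1\\1&1}
\]
represent $\ta_0$, $\tc_0$ and $\td_\ta$, respectively, and every cell with all
entries in $\{0,\ep\}$ represents $\tz$.
\item\label{it:moves} If $M$ represents $s$, then $uM$, $\iota M$ and $\rho M$
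represent $s$, $\iota s$ and $\rho s$, respectively.
\end{enumerate}
\end{definition}

To prove a statement about all such pairs $(M,s)$, it is enough to show that it
is preserved by the operations in \eqref{it:moves} and to check it for the pairs
in \eqref{it:base}.

\begin{lemma}\label{lem:subst}
If $M$ represents $s$, then the four cells of $S(M)$ represent the corresponding
entries of $\sigma(s)$.
\end{lemma}
\begin{proof}
Let $M_1,M_2,M_3,M_4$ be the cells of $S(M)$ in reading order. They are also the
cells of $S(uM)$. By Lemma~\ref{lem:sym}, up to a factor $u$ in each cell, the
cells of $S(\iota M)$ are $\iota M_1,\iota M_2,\iota M_3,\iota M_4$, and those of
$S(\rho M)$ are $\iota\rho M_3,\iota\rho M_1,\iota\rho M_4,\iota\rho M_2$. This
matches \eqref{eq:sigma}, so the statement is preserved by the three operations.

A cell with entries in $\{0,\ep\}$ has subdivision $0$, and
\[
S(M_\ta)=\mat{1&\ep&0\\u&1&\ep\\1&1&1},\quad
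S(M_\tc)=\mat{0&0&0\\ \ep&0&0\\1&\ep&0},\quad
S(M_\td)=\mat{1&1&1\\u&\ep&1\\1&u&1}.
\]
The cells of $S(M_\ta)$ are $M_\ta,M_\tc,M_\td,\iota M_\ta$, which represent
$\ta_0,\tc_0,\td_\ta,\tb_0$. The bottom left cell of $S(M_\tc)$ is $M_\tc$, and
the other three represent $\tz$. Finally, $\gamma:=\iota\rho$ acts on cells by
$\gamma\smat{a&b\\c&d}=\smat{c&ua\\d&ub}$, and the cells of $S(M_\td)$, clockwise
from the bottom left, are $uM_\ta$, $u\gamma M_\ta$, $\gamma^2M_\ta$,
$u\gamma^3M_\ta$. They represent $\ta_0,\tb_1,\ta_2,\tb_3$, as required.
\end{proof}

\subsection{Recovering the coding}
In view of \eqref{eq:read}, we attach to a cell $M$ the $5\times5$ matrix
\[
K(M)(x,y):=\begin{cases}u^{(x-y+1)/2}\,S^2(M)(x,y)&x-y\text{ odd},\\
0&x-y\text{ even}.\end{cases}
\]

\begin{lemma}\label{lem:coding}
If $M$ represents $s$, then $\chi(K(M))=\kappa(s)$ and
$\chi(uK(M))=\kappa(\iota s)$, where $\chi$ is applied to each entry.
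\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sym}, $S^2$ commutes with both $\iota$ and $\rho$, and
$S^2(uM)=S^2(M)$. Hence
\[
K(uM)=K(M),\qquad K(\iota M)=uK(M),\qquad K(\rho M)=K(M)^\circ .
\]
For the last equality, note that for odd $x-y$ the entries of the two sides are
$S^2(M)(4-y,x)$ multiplied by $u^{(x-y+1)/2+x}$ and by $u^{(5-x-y)/2}$, and that
these exponents differ by $2x-2$. So the statement is preserved by the three
operations.

It remains to treat the cells in Definition~\ref{def:rep}\eqref{it:base}. By
\eqref{eq:S}, for odd $x-y$ the entry $K(M)(x,y)$ is the product of the two
neighbouring entries of $S(M)$ whose midpoint is $(x/2,y/2)$, multiplied by $u$
if $x+y\in\{1,5\}$. Thus $K(M)=0$ when $M$ has entries in $\{0,\ep\}$, and the
matrices in the previous proof give
\[
K(M_\ta)=\mat{0&\ep&0&0&0\\1&0&\ep&0&0\\0&u&0&\ep&0\\u&0&u&0&\ep\\0&u&0&1&0},
\qquad
K(M_\td)=\mat{0&u&0&1&0\\1&0&\ep&0&u\\0&\ep&0&\ep&0\\u&0&\ep&0&1\\0&1&0&u&0},
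\]
while $K(M_\tc)$ equals $\ep$ at $(3,0)$ and $(4,1)$ and vanishes elsewhere.
Marking the entries $\ep$ and $u$ gives $\kappa(\ta_0)$, $\kappa(\td_\ta)$ and
$\kappa(\tc_0)$. Marking the entries $\ep$ and $1$ gives $\kappa(\tb_0)$,
$\kappa(\td_\tb)$ and $\kappa(\tc_0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $M_{i,j}$ be the cell of $V$ with top left corner $(i,j)$. By definition,
$V(0,0)=V(1,1)=1$, $V(0,1)=\ep$ and $V(1,0)=u(\ep v_0+1)=u$. So $M_{0,0}=M_\ta$
represents $T(0,0)=\ta_0$. Since $S(V)=V$ and $\sigma(T)=T$,
Lemma~\ref{lem:subst} allows us to pass from
$(\lfloor i/2\rfloor,\lfloor j/2\rfloor)$ to $(i,j)$. By induction, $M_{i,j}$
represents $T(i,j)$ for all $i,j\ge0$.

Since $V=S^2(V)$, the $5\times5$ block of $V$ with top left corner $(4i,4j)$ is
$S^2(M_{i,j})$. Translation by $(4i,4j)$ changes the exponent in \eqref{eq:read}
by an even number, so the same block of $F$ is $\chi(K(M_{i,j}))$. By
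Lemma~\ref{lem:coding} this is $\kappa(T(i,j))$.\qed

\section{Escape of mass of the Thue--Morse sequence}\label{sec:mass}
The argument in \cite[Section 4]{NSS} evaluates the escape of mass along the
shifts $j=2^l$. We use the same shifts for the upper bound in
Theorem~\ref{thm:mass}, and prove the lower bound for all shifts by counting
tiles.

\subsection{Runs of zeros}
We use one classical fact (see \cite[Section 9]{Tha}, or
\cite[Theorem 2.1]{Han16}): if the irrational series $\sum_{n\ge0}f_nt^{-n-1}$
has partial quotients of degrees $d_1,d_2,\dots$, then $H_k^0(f)\ne0$ if and only
if $k=d_1+\dots+d_r$ for some $r\ge0$.

\begin{lemma}\label{lem:runs}
The columns of $T$ are periodic. For all integers $d,j\ge1$, the limit
$E_j(d):=\lim_{k\to\infty}e_{t^j\alpha}(d,k)$ exists and equals the density of
\[
Z_j(d):=\{x\ge0: F(x,j)=F(x+1,j)=\dots=F(x+2d-1,j)=0\}.
\]
\end{lemma}
\begin{proof}
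The left columns of $\sigma(\ta_0)$, $\sigma(\td_\ta)$ and $\sigma(\tb_1)$ are
$\ta_0\td_\ta$, $\tb_1\ta_0$ and $\td_\ta\tb_1$. Together they spell the word
$\ta_0\td_\ta\tb_1$ twice, so column $0$ of $T$ repeats this word. Columns $2J$
and $2J+1$ are obtained by applying $\sigma$ to column $J$. Hence all columns of
$T$ are periodic, and by Theorem~\ref{thm:main} so are those of $F$. In
particular, $Z_j(d)$ has a density.

Let $d_1,d_2,\dots$ be the degrees for $t^j\alpha$. The $1$'s in column $j$ of
$F$ are in the rows $x_r=j-1+2(d_1+\dots+d_r)$, $r\ge0$. Between $x_{r-1}$ and
$x_r$ there are $2d_r-1$ zeros, and hence $2\max\{d_r-d,0\}$ elements of
$Z_j(d)$. So $e_{t^j\alpha}(d,k)$ is the proportion of the integers in
$[x_0,x_k)$ which lie in $Z_j(d)$.
\end{proof}

\subsection{Frequencies of tiles}
Divide $\Sigma$ into four $\iota$-invariant classes:
\begin{align*}
\cL&=\{\ta_0,\tb_0,\ta_1,\tb_1\},&\cD&=\{\td_\ta,\td_\tb\},\\
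\cR&=\{\ta_2,\tb_2,\ta_3,\tb_3\},&\cO&=\{\tz,\tc_0,\tc_1,\tc_2,\tc_3\}.
\end{align*}
Let $\ell_J,r_J,\delta_J$ be the frequencies of $\cL,\cR,\cD$ in column $J$ of
$T$, and let $m_J:=\ell_J+r_J+\delta_J$.

\begin{lemma}\label{lem:freq}
We have $\ell_1=\frac13$ and $\limsup_{J\to\infty}m_J\le\frac13$.
\end{lemma}
\begin{proof}
By \eqref{eq:sigma},
\[
\sigma(\ta_1)=\mat{\td_\tb&\tb_1\\ \ta_1&\tc_1},\quad
\sigma(\ta_2)=\mat{\tb_2&\td_\ta\\ \tc_2&\ta_2},\quad
\sigma(\ta_3)=\mat{\tc_3&\ta_3\\ \tb_3&\td_\tb}.
\]
So the two tiles in each column of $\sigma(s)$ have, in some order, the following
classes:
\begin{equation}\label{eq:table}
\begin{array}{l|cccc}
\text{class of }s&\cL&\cR&\cD&\cO\\ \hline
\text{left column}&\cL\cD&\cR\cO&\cL\cL&\cO\cO\\
\text{right column}&\cL\cO&\cR\cD&\cR\cR&\cO\cO
\end{array}
\end{equation}
If column $J$ has frequencies $(\ell,r,\delta)$, then columns $2J$ and $2J+1$
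have frequencies
\[
\left(\tfrac\ell2+\delta,\ \tfrac r2,\ \tfrac\ell2\right)\qquad\text{and}\qquad
\left(\tfrac\ell2,\ \tfrac r2+\delta,\ \tfrac r2\right).
\]
Column $0$ has frequencies $(\frac23,0,\frac13)$, so column $1$ has
$(\frac13,\frac13,0)$. Both maps preserve the pair of inequalities
$\ell+\delta\le\frac13$ and $r+\delta\le\frac13$, which therefore hold for every
$J\ge1$. It follows that for $J\ge1$ both
\[
m_{2J}=\tfrac12(m_J+\ell_J+\delta_J)\qquad\text{and}\qquad
m_{2J+1}=\tfrac12(m_J+r_J+\delta_J)
\]
are at most $\frac12(m_J+\frac13)$. By induction, $m_J\le\frac13(1+2^{-n})$ for
$2^n\le J<2^{n+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mass}}
We show that $\liminf_jE_j(d)=\frac23$ for every integer $d\ge4$. This suffices
because $e_\theta(d,k)$ is monotone in $d$. Let $N=2^{l+2}>2d+4$. By
Theorem~\ref{thm:main}, $F$ is made of the $N\times N$ blocks
$\kappa_1(\sigma^l(T(I,J)))$.

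If $s\in\cO$, then $\sigma^l(s)$ consists of tiles $\tz$, except possibly at one
corner. Each column of the corresponding block thus contains $N-4$ consecutive
zeros. Therefore
\[
E_j(d)\ge\bigl(1-m_{\lfloor j/N\rfloor}\bigr)\frac{N-4-2d}{N}\,.
\]
Letting $j\to\infty$ and then $l\to\infty$, we get $\liminf_jE_j(d)\ge\frac23$
from Lemma~\ref{lem:freq}.

Column $N$ of $F$ runs down the left side of the blocks with $J=1$. If $s\in\cL$,
then by \eqref{eq:table} the left column of $\sigma^l(s)$ consists of tiles from
$\cL\cup\cD$, and the image of each of these under $\kappa_1$ has a $1$ in its
left column. So the left column of the block has no $8$ consecutive zeros, and at
least $N-2d$ of its rows lie outside $Z_N(d)$. Since $\ell_1=\frac13$,
\[
E_N(d)\le1-\frac13\cdot\frac{N-2d}{N}\,.
\]
Letting $l\to\infty$ gives $\liminf_jE_j(d)\le\frac23$.\qed

\end{document}
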